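\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\newcommand{\rLS}{\rho_{\mathrm{LS}}}
\newcommand{\rAT}{\rho_{\mathrm{AT}}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Cor}{Corr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
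\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{Fast mixing in Ising models with many negative spectral outliers\\ via complex Langevin dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-1.2cm}

\begin{abstract}
We study Glauber dynamics for Ising models on $n$ spins with interaction matrix $J-K$, where $J$ and $K$ are positive semi-definite, $\|J\|_{\op}$ is bounded away from $1/2$ from below, and $K$ has arbitrary rank. We prove a modified logarithmic Sobolev inequality of optimal order, for every external field, whenever the diagonal entries of $K$ are at most $c/\log n$. The order $1/\log n$ is sharp: with diagonal entries $10/\log n$ the mixing time can exceed $e^{\sqrt n}$. When $K$ has rank one we remove the logarithm. This extends a theorem of Mikulincer and Sohn from outliers of size $n^{1-\eps}$ to the full range $o(n)$.

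The main tool is a contractive Langevin process in $\C^n$ which reproduces the magnetizations of the model up to polynomially small errors. The rank-one result uses a separate variational argument with explicit test functions.
\end{abstract}

\section{Introduction}
This paper asks how large the negative part of an Ising interaction can be before Glauber dynamics slows down. We show that optimal mixing is guaranteed by a bound on the diagonal of this part alone, and we determine the order of the threshold.

A symmetric matrix $Q\in\R^{n\times n}$ and a field $h\in\R^n$ define the Ising measure
\[
\mu_{Q,h}(x)\propto\exp\big(\langle x,Qx\rangle+\langle h,x\rangle\big),\qquad x\in\{-1,1\}^n .
\]
One step of Glauber dynamics for $\mu=\mu_{Q,h}$ resamples a uniformly chosen spin given the others. We write $P$ for its kernel and $\tmix$ for its worst-case mixing time to total variation distance $1/4$. Following \cite{MS}, the modified log-Sobolev (MLSI) constant $\rLS(\mu)$ is the largest $\rho$ such that $\Ent_\mu(Pf)\le(1-\rho)\Ent_\mu(f)$ for all $f\ge0$. We bound it through approximate tensorization of entropy. Put
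\[
\cE(\nu|\mu)=\sum_{i=1}^n\E_{x\sim\nu}\KL\big(\nu(\cdot|x_{-i})\,\|\,\mu(\cdot|x_{-i})\big),
\]
and let $\rAT(\mu)$ be the largest $\rho$ such that $\rho\KL(\nu\|\mu)\le\cE(\nu|\mu)$ for all $\nu$. Convexity of entropy and the chain rule give $\rLS\ge\rAT/n$. A lower bound $\rAT=\Omega(1)$ yields $\tmix=O(n\log n)$ for the models considered here, uniformly in $h$ (Lemma~\ref{lem:mix}).

Optimal mixing is known when the spectrum of $Q$ lies in an interval of length less than $1/2$ \cite{BB,EKZ,AJKPV,CE}. Mikulincer and Sohn \cite[Theorem 1]{MS} allowed one eigenvalue far below this interval. For $J\succeq0$ with $\|J\|_{\op}<1/2$, and
\begin{equation}\label{eq:MS}
Q=J-\tfrac{\beta}{n}uu^{\mathsf T},\qquad \|u\|_\infty\le1,\qquad 0\le\beta\le n^{1-\eps},
\end{equation}
they proved $\rLS\ge(1-o(1))(1-2\|J\|_{\op})/n$. They noted that their proof reaches $\beta\le n^{1-o(1)}$, and they left open the case of several outliers. Our first result treats any number of outliers. For $K\succeq0$ write $\delta(K)=\max_iK_{ii}$.

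\begin{theorem}\label{thm:main}
There are absolute constants $c,C>0$ with the following property. Let $n\ge2$, let $J,K\succeq0$, and suppose that $\delta=\delta(K)\le c/\log n$. Then for every $h\in\R^n$,
\[
n\,\rLS(\mu_{J-K,h})\ \ge\ \rAT(\mu_{J-K,h})\ \ge\ n^{-C\delta}\big(1-2(1+C\delta)\|J\|_{\op}\big).
\]
\end{theorem}

The factor $n^{-C\delta}$ is bounded below by a constant, and it tends to $1$ if $\delta=o(1/\log n)$. Thus $\tmix=O(n\log n)$ as long as $\|J\|_{\op}$ stays away from $1/2$. In \eqref{eq:MS} we have $\delta\le\beta/n\le n^{-\eps}$, so that setting is a special case. For a single outlier the logarithm can be removed.

\begin{theorem}\label{thm:one}
For every $\eta>0$ there is $\delta_0>0$ with the following property. Let $n\ge1$, let $J,K\succeq0$, and suppose that $K$ has rank at most one and $\delta(K)\le\delta_0$. Then for every $h\in\R^n$,
\[
n\,\rLS(\mu_{J-K,h})\ \ge\ \rAT(\mu_{J-K,h})\ \ge\ 1-\eta-2\|J\|_{\op}.
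\]
\end{theorem}

For fixed $\|J\|_{\op}<1/2$, the bound of \cite{MS} therefore holds for every $\beta=o(n)$, and $O(n\log n)$ mixing persists up to $\beta=c_Jn$, where $c_J>0$ depends only on $\|J\|_{\op}$. The range $o(n)$ is exactly the one in which $\rAT\ge1-o(1)$ is guaranteed at $J=0$. Indeed, for $u=e_1+e_2$ and $h=0$, linearizing the entropy inequality at the function $x_1-x_2$ gives $\rAT\le1-\tanh(2\beta/n)$.

\subsection{Some cases of interest}

\noindent\textbf{Several outliers:} Theorem~\ref{thm:main} applies to $K=\sum_l\frac{\beta_l}{n}u_lu_l^{\mathsf T}$ whenever $\|u_l\|_\infty\le1$, $\beta_l\ge0$ and $\sum_l\beta_l\le cn/\log n$. The number of vectors and the angles between them play no role.

\medskip\noindent\textbf{A one-sided spectral condition:} If $Q$ has zero diagonal, then $K=\lambda_{\max}(Q)I-Q$ is positive semi-definite, $\delta(K)=\lambda_{\max}(Q)$, and $\mu_{Q,h}=\mu_{-K,h}$. This gives a criterion that ignores the lower end of the spectrum.

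\begin{corollary}\label{cor:onesided}
If $Q$ has zero diagonal and $\lambda_{\max}(Q)\le c/\log n$, then $\rLS(\mu_{Q,h})=\Omega(1/n)$ and $\tmix=O(n\log n)$, uniformly in $h$.
\end{corollary}

\noindent\textbf{Regular graphs:} Theorem~\ref{thm:one} can be combined with the spectral gap bound \eqref{eq:GSZ} of Guo, Spielman and Zhang, recalled below.

\begin{corollary}\label{cor:graph}
For every $\eps\in(0,1)$ there is $\delta_1>0$ with the following property. Let $A_G$ be the adjacency matrix of a $d$-regular graph, $d\ge1$, with eigenvalues $d\ge\lambda_2\ge\dots\ge\lambda_n$. If $0\le\beta\le\delta_1n/d$ and $|\lambda_n|\tanh(2\beta)\le1-\eps$, then for every $h$,
\[
\rLS(\mu_{-\beta A_G,h})\ge\frac1{2n}\exp\big(-4\beta(\lambda_2-\lambda_n)/\eps\big).
\]
\end{corollary}

The corresponding result in \cite{MS} assumes $\beta<n^{1-\eps}/d$ and $2\beta(\lambda_2-\lambda_n)<1$. The relaxation of the first condition comes from Theorem~\ref{thm:one}, and that of the second from \cite{GSZ}.

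\subsection{A matching lower bound on the mixing time}
It is natural to expect that Theorem~\ref{thm:main} and Corollary~\ref{cor:onesided} hold with a small constant in place of $c/\log n$. This is false.

\begin{theorem}\label{thm:slow}
There is an absolute constant $c>0$ such that for all $n\ge1$ and $0<\delta\le1$ there is $K\succeq0$ with $\delta(K)\le\delta$ for which the Glauber dynamics of $\mu_{-K,0}$ satisfies
\[
\tmix\ge c\exp\big(c\,n\,\delta\,e^{-\pi^2/(2\delta)}\big).
\]
\end{theorem}

For fixed $\delta$ the bound is exponential in $n$. For $\delta=10/\log n$ it exceeds $e^{\sqrt n}$ when $n$ is large. The off-diagonal part of $-K$ has largest eigenvalue at most $\delta$. Hence the thresholds in Theorem~\ref{thm:main} and Corollary~\ref{cor:onesided} are both optimal up to the value of $c$.

\subsection{Components of the proofs}

\subsubsection{Localization}
As in \cite{MS}, stochastic localization removes $J$, and pinning spins one at a time reduces Theorem~\ref{thm:main} to an estimate on the correlation matrix $\Cor(\mu_{-K,h})$ that is uniform in $h$. Both reductions belong to the framework of Chen and Eldan \cite{CE}; see also \cite{AJKPV}. The new input is the bound $\|\Cor(\mu_{-K,h})\|_{\op}\le1+C\delta$.

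\subsubsection{A heuristic for the correlation bound}
Let $A=(2K)^{1/2}$ and let $g$ be a standard Gaussian vector. The partition function equals $\E\prod_j2\cosh\big(h_j-\ii(Ag)_j\big)$. The Langevin equation of this complex weight, written for $Y=\ii g$, is
\[
dY=\big(-Y+A\tanh(h-AY)\big)dt+\ii\sqrt2\,dB .
\]
The map $\tanh$ is monotone on the strip $|\im\zeta|<\pi/4$, viewed as a subset of $\R^2$. The process therefore contracts while $h-AY$ stays in the strip, no matter how large $A$ is. Each coordinate of $AY$ then fluctuates on the scale $\sqrt\delta$, so it leaves the strip with probability $e^{-c/\delta}$. A union bound over the coordinates explains the scale $1/\log n$. In the proof we extend $\tanh$ to a globally monotone map, and we bound the resulting error by a contour shift in one variable.

\subsubsection{Test functions in rank one}
A correlation bound of $1+C\delta$ costs a factor $n^{-C\delta}$, so Theorem~\ref{thm:one} needs a different argument. We bound $\cE(\nu|\mu)$ from below directly, by inserting test functions into its variational formula. The main test function comes from an antisymmetric sum over pairs of sites, in which the large error terms cancel exactly. The only normal approximation needed is the Berry--Esseen theorem.

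\subsection{Related work and open questions}
Earlier bounds for Glauber dynamics with the outlier $u=\one$ deteriorate at least exponentially in its size \cite{AKV,CCCYZ}. The sampler of \cite{KLR} allows several negative outliers, at a cost exponential in their sum. The spectral width condition has recently been surpassed in other directions, notably for the Sherrington--Kirkpatrick model \cite{Wang,BLO}.

The closest recent result is due to Guo, Spielman and Zhang \cite{GSZ}. Let $\tanh(2Q)$ be the matrix with entries $\tanh(2Q_{ij})$ for $i\ne j$ and zero diagonal. They prove that for every $h$,
\begin{equation}\label{eq:GSZ}
\operatorname{gap}(P)\ge\big(1-\lambda_{\max}(\tanh(2Q))\big)/n .
\end{equation}
This criterion is also one-sided, and it handles $Q=-\frac\beta n\one\one^{\mathsf T}$ for all $\beta$. However, the entrywise $\tanh$ does not preserve semi-definiteness. If $Q=-\delta uu^{\mathsf T}$, with half of the $u_i$ equal to $1$ and half equal to $1/2$, then $\lambda_{\max}(\tanh(2Q))$ is at least of order $n\delta^3$ for small $\delta$. So \eqref{eq:GSZ} gives nothing for this example once $\delta\gg n^{-1/3}$. Theorem~\ref{thm:slow} shows in addition that the $\tanh$ in \eqref{eq:GSZ} cannot be dropped.

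Complex Langevin dynamics was introduced by Parisi \cite{Parisi} and Klauder \cite{Klauder}. The interpolation in Proposition~\ref{prop:mean} is modeled on the formal justification of that method in \cite{ASS}. For strongly log-concave measures on $\R^n$, diagonal bounds on the Hessian suffice for entropy contraction of the Gibbs sampler, with no logarithm \cite{ALZ}. Our counterexample is thus a lattice effect. It is a mean-field version of the localization of integer-valued height functions \cite{GM}, and a similar logarithm appears in the smoothing parameter of a lattice \cite{MR}.

Two questions remain open. First, for rank $r$ with $2\le r\le n^{o(1)}$, we only know that the threshold for $\delta(K)$ is at least $c/\log n$ and, by the example in Section~\ref{sec:slow}, at most $C/\log r$. We expect the latter order. Second, in rank one we do not treat $\beta/n$ equal to a large constant.

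\paragraph{Organization} Section~\ref{sec:main} derives Theorems~\ref{thm:main} and~\ref{thm:one} from two estimates, which are proved in Sections~\ref{sec:cor} and~\ref{sec:one}. Section~\ref{sec:slow} proves Theorem~\ref{thm:slow}, and Section~\ref{sec:rest} contains the remaining proofs.

\paragraph{Notation} The letters $c,C$ denote positive absolute constants that may vary between occurrences, and subscripts indicate dependence on parameters. We write $|\cdot|$ for the Euclidean norm, and we extend $\langle\cdot,\cdot\rangle$ bilinearly to $\C^n$. The mean of $\nu$ is $m(\nu)$, and its $i$th marginal is $\nu_i$. We often use the Donsker--Varadhan inequality $\E_\nu F\le\KL(\nu\|\mu)+\log\E_\mu e^F$.

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:one}}\label{sec:main}

\subsection{Removing the ferromagnetic part}
The following is the annealing bound of \cite{CE}, stated for $\rAT$.

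\begin{lemma}\label{lem:J}
Let $J\succeq0$, and suppose that $\rAT(\mu_{-K,h})\ge\rho$ for all $h$. Put $L_t=\sup_h\|\Cov(\mu_{tJ-K,h})\|_{\op}$. Then for all $h$,
\[
\rAT(\mu_{J-K,h})\ge\rho\exp\Big(-2\|J\|_{\op}\int_0^1L_t\,dt\Big).
\]
In particular, if $L_0\le L$, then $\rAT(\mu_{J-K,h})\ge\rho\,(1-2L\|J\|_{\op})$.
\end{lemma}

\begin{proof}
Let $\mu=\mu_{J-K,h}$ and $W_t=t(2J)^{1/2}X+B_t$, where $B$ is a Brownian motion. Let $\mu^t$ and $\nu^t$ be the posteriors of $X$ given $W_{[0,t]}$ under the priors $\mu$ and $\nu$. Then $\mu^t=\mu_{(1-t)J-K,h_t}$ for a random field $h_t$. Take $X\sim\nu$ and set $H(t)=\E\KL(\nu^t\|\mu^t)$. The chain rule and Girsanov's theorem give
\[
H(0)-H(t)=\int_0^t\E\big|J^{1/2}(m(\nu^s)-m(\mu^s))\big|^2ds .
\]
The log-Laplace transform of $\mu^s$ has Hessian at most $L_{1-s}I$. By Donsker--Varadhan, $|m(\nu^s)-m(\mu^s)|^2\le2L_{1-s}\KL(\nu^s\|\mu^s)$. Hence $H'(t)\ge-2\|J\|_{\op}L_{1-t}H(t)$. Moreover $\rho H(1)\le\E\,\cE(\nu^1|\mu^1)\le\cE(\nu|\mu)$, where the last step is the chain rule applied conditionally on each $x_{-i}$. This proves the first claim.

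For the second we may assume $2L\|J\|_{\op}<1$. By \cite[Lemma 1]{MS}, which builds on \cite{BB,CE}, the bound $L_0\le L$ implies $L_t\le L/(1-2tL\|J\|_{\op})$. It remains to integrate.
\end{proof}

\subsection{Handling the negative part}
Given $\mu$ and $\nu$, abbreviate
\[
H=\KL(\nu\|\mu),\qquad M=\sum_i\KL(\nu_i\|\mu_i),\qquad \cE=\cE(\nu|\mu).
\]
By continuity it suffices to consider $\nu$ of full support. Pinning a spin of $\mu_{-K,h}$ replaces $K$ by a principal submatrix and changes the field, so it increases neither $\delta(K)$ nor the rank. Suppose that $\mu$ has $k\ge2$ spins, and that every measure obtained by pinning one spin has $\rAT\ge\rho>0$. By the chain rule, $H-\KL(\nu_i\|\mu_i)$ is at most $\rho^{-1}$ times the sum of the terms of $\cE$ other than the $i$th. Summing over $i$ gives
\begin{equation}\label{eq:pin}
kH-M\le(k-1)\,\cE/\rho .
\end{equation}
For a single spin, $\rAT=1$. We combine \eqref{eq:pin} with the next two results.

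\begin{theorem}\label{thm:cor}
If $n\ge2$, $K\succeq0$ and $\delta=\delta(K)\le c/\log n$, then $\|\Cor(\mu_{-K,h})\|_{\op}\le1+C\delta$ for all $h$.
\end{theorem}

\begin{proposition}\label{prop:one}
For every $\eta\in(0,1)$ there is $\delta_0>0$ with the following property. Let $\mu=\mu_{-K,h}$, where $K\succeq0$ has rank at most one and $\delta(K)\le\delta_0$. Then every $\nu$ of full support with $H\le M$ satisfies $\cE\ge(1-C\eta)M$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:cor} applies to $\mu_{-K,h}$ and to all its pinnings, with a bound $1+\eps$, where $\eps=C\delta\le1/2$ if $c$ is small. This implies $M\le(1+\eps)H$, by the following argument from \cite{AJKPV,CE}. Let $\Gamma$ be the Legendre transform of the log-partition function. Its Hessian at $m$ is the inverse covariance of the tilt with mean $m$, so it dominates $(1+\eps)^{-1}\diag\big(1/(1-m_i^2)\big)$. By Donsker--Varadhan, $H$ is at least the Bregman divergence of $\Gamma$ between $m(\nu)$ and $m(\mu)$. On the other hand, $M$ is the Bregman divergence between these points of a function with Hessian $\diag\big(1/(1-m_i^2)\big)$.

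Now \eqref{eq:pin} and induction give $\rAT(\mu_{-K,h})\ge\prod_{j=1}^{n-1}(1-\eps/j)\ge n^{-4\eps}$. Since the variances are at most $1$, Lemma~\ref{lem:J} applies with $L=1+\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Let $\rho=1-C\eta$ be as in Proposition~\ref{prop:one}, with $\eta$ small. We show that $\rAT(\mu_{-K,h})\ge\rho$ by induction on the number of spins. If $M\le H$, then \eqref{eq:pin} gives $\rho H\le\cE$. Otherwise Proposition~\ref{prop:one} gives $\rho H\le\rho M\le\cE$. Linearizing this inequality at linear functions shows that $\|\Cov(\mu_{-K,h})\|_{\op}\le1/\rho$. Lemma~\ref{lem:J} then gives $\rAT(\mu_{J-K,h})\ge\rho-2\|J\|_{\op}$, and we rename $\eta$.
\end{proof}

\section{Correlation bounds via complex Langevin dynamics}\label{sec:cor}
In this section we prove Theorem~\ref{thm:cor}. We may assume $\delta>0$. Let $A=(2K)^{1/2}$ have columns $a_1,\dots,a_n$, so that
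\[
\mu:=\mu_{-K,h}\propto\exp\big(\langle h,x\rangle-\tfrac12|Ax|^2\big),\qquad |a_j|\le\sigma:=\sqrt{2\delta}.
\]
Set $N=\exp(10^{-6}/\sigma^2)$. By taking $c$ small, we may assume that $n\le N$, that $\sigma$ is small, and that $N$ exceeds any given constant. Note that $\|A\|_{\op}^2\le N$, $N^{-1}\le C\sigma^2$ and $e^{-1/(512\sigma^2)}\le N^{-1000}$.

\subsection{A contractive process}
Fix a smooth odd function $\chi$ with $\chi(b)=b$ for $|b|\le1/4$, $0\le\chi'\le1$ and $|\chi|\le\pi/8$. Define $T:\C\to\C$ by
\[
T(\alpha+\ii b)=\tanh\big(\alpha+\ii\chi(b)\big)+\ii\big(b-\chi(b)\big).
\]
Then $T=\tanh$ on the strip $|\im\zeta|\le1/4$. Also $T(\bar\zeta)=\overline{T(\zeta)}$, $|\re T|\le1$ and $|T(\zeta)|\le1+|\im\zeta|$.

\begin{lemma}\label{lem:T}
The map $T$ is $3$-Lipschitz, and $\re\big[\overline{(\zeta-\zeta')}\,(T(\zeta)-T(\zeta'))\big]\ge0$ for all $\zeta,\zeta'\in\C$.
\end{lemma}

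\begin{proof}
Write $\sech^2(\alpha+\ii\chi(b))=p+\ii q$. We have $2\cosh^2(\alpha+\ii\chi)=1+\cosh2\alpha\cos2\chi+\ii\sinh2\alpha\sin2\chi$ and $|2\chi|\le\pi/4$. Hence $|q|\le p$ and $|p+\ii q|\le2$, which gives the Lipschitz bound. For $z=x+\ii y$, the real differential of $T$ satisfies
\[
\re\big(\bar z\,DT[z]\big)=px^2+p\chi'y^2+(1-\chi')(qxy+y^2)\ge(p-q^2/4)x^2\ge0.\qedhere
\]
\end{proof}

Let $B$ be a two-sided Brownian motion in $\R^n$. Applying $T$ coordinatewise, consider the equation
\begin{equation}\label{eq:SDE}
dY_t=\big(-Y_t+AT(\zeta_t)\big)dt+\ii\sqrt2\,dB_t,\qquad \zeta_t=h-AY_t .
\end{equation}
The noise is additive and the drift is smooth and Lipschitz, so \eqref{eq:SDE} is solved pathwise. Let $\Phi_{s,t}$ be its flow, which depends only on the increments of $B$ on $[s,t]$. By Lemma~\ref{lem:T},
\begin{equation}\label{eq:contract}
|\Phi_{s,t}(y)-\Phi_{s,t}(y')|\le e^{-(t-s)}|y-y'| .
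\end{equation}

\begin{lemma}\label{lem:strip}
Start \eqref{eq:SDE} at time $s$ from $y+\ii\Pi g$, where $y\in\R^n$, $\Pi$ is an orthogonal projection, and $g$ is an independent standard Gaussian vector.
\begin{enumerate}
\item[(a)] For $t\ge s$, each $F\in\{\re\zeta_{t,j},\im\zeta_{t,j}\}$ satisfies $\E e^{\lambda(F-\E F)}\le e^{\lambda^2\sigma^2/2}$ for all $\lambda\in\R$. Moreover $\E\im\zeta_{t,j}=0$.
\item[(b)] With probability at least $1-N^{-200}$, we have $\|\im\zeta_t\|_\infty\le1/8$ for all $t\in[s,s+N]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Shift $g$ by $\gamma$ and $dB_t$ by $f_t\,dt$. By Lemma~\ref{lem:T}, the resulting change in $Y$ satisfies $\frac d{dt}|\Delta Y|\le-|\Delta Y|+\sqrt2|f_t|$. By Cauchy--Schwarz, $|\Delta Y_t|^2\le|\gamma|^2+\int|f|^2$. Thus $Y_t$ is $1$-Lipschitz and $F$ is $\sigma$-Lipschitz in the Cameron--Martin norm, and the bound follows from Gaussian concentration \cite{Ledoux}. Replacing $(g,B)$ by $(-g,-B)$ conjugates the solution, so the imaginary part is centered.

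(b) Take a grid of mesh $N^{-2}$ in $[s,s+N]$. By (a), a given coordinate of $\im\zeta$ exceeds $1/16$ in absolute value at a given grid point with probability at most $2N^{-1000}$. As long as $\|\im\zeta\|_\infty\le1/8$, each coordinate has drift at most $1/8+n\sigma^2\le N$. Its Brownian part moves by $1/32$ within a given grid interval with probability at most $Ce^{-cN^2}$. A union bound finishes the proof.
\end{proof}

For the solution started from $0$, we have $|\re Y_t|\le n\sigma$, because $|\re T|\le1$. The proof of (a) gives $\E|\im Y_t|^2\le n$. By \eqref{eq:contract}, $\Phi_{s,t}(0)$ therefore converges in $L^2$ as $s\to-\infty$. The limit is a stationary solution, which inherits these bounds and Lemma~\ref{lem:strip}(a). For this solution define
\[
\widetilde m(h)=\E\,T(\zeta_t).
\]
This vector is real, by the conjugation symmetry.

\subsection{The process reproduces the magnetizations}
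Write $m(h)=m(\mu_{-K,h})$.

\begin{proposition}\label{prop:mean}
For every $h\in\R^n$, $\|m(h)-\widetilde m(h)\|_\infty\le N^{-100}$.
\end{proposition}

The proof rests on an approximate orthogonality relation. Let $X\sim\mu$, let $g$ be an independent standard Gaussian vector, and put $Y^\circ=AX+\ii g$ and $\zeta^\circ=h-AY^\circ$. Fix $j$ with $a_j\ne0$, and let $e=a_j/|a_j|$. Decompose
\begin{equation}\label{eq:split}
Y^\circ=y_0+we,\qquad y_0=AX-X_ja_j+\ii\big(g-\langle g,e\rangle e\big),\qquad w=|a_j|X_j+\ii\langle g,e\rangle .
\end{equation}
Let $\E_j$ denote expectation over $X_j$ and $\langle g,e\rangle$ given all other variables. Let $\mathcal W$ be the event $\{|\im w|\le1/(16\sigma)\}$. The growth bound on $T$ and the Gaussian tail give
\begin{equation}\label{eq:tail}
\E_j|X_j-T(\zeta_j^\circ)|\le C,\qquad \E_j\big[|X_j-T(\zeta^\circ_j)|\,\one_{\mathcal W^c}\big]\le N^{-200}.
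\end{equation}

\begin{lemma}\label{lem:contour}
If $f$ is holomorphic and bounded by $1$ on the disc $|w|<1/(8\sigma)$, then
\[
\big|\E_j\big[f(w)\,(X_j-T(\zeta_j^\circ))\,\one_{\mathcal W}\big]\big|\le N^{-200}.
\]
\end{lemma}

\begin{proof}
The number $\phi=h_j-\langle a_j,y_0\rangle$ is real, and $\zeta_j^\circ=\phi-|a_j|w$. The conditional law of $X_j$ is proportional to $e^{\phi x}$. On the disc we have $T(\zeta^\circ_j)=\tanh\zeta^\circ_j$. The expectation therefore equals
\[
\sum_{x=\pm1}\frac{e^{\phi x}}{2\cosh\phi}\cdot\frac1{\ii\sqrt{2\pi}}\int f(w)\big(x-\tanh(\phi-|a_j|w)\big)e^{(w-|a_j|x)^2/2}\,dw,
\]
where the integral runs over the segment $\re w=|a_j|x$, $|\im w|\le1/(16\sigma)$. By Cauchy's theorem we may move both segments to the imaginary axis. The horizontal pieces contribute at most $Ce^{-1/(512\sigma^2)}$. On the common segment the sum over $x$ vanishes, since $\sum_{x=\pm1}e^{zx}(x-\tanh z)=0$ for $z=\phi-|a_j|w$.
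\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mean}]
Fix $l$. We may assume $a_l\neq0$, since otherwise both means equal $\tanh h_l$. Let $G(y)=T(h_l-\langle a_l,y\rangle)$ and $G_s=G\circ\Phi_{s,N}$. By \eqref{eq:contract}, $G_s$ is $3\sigma e^{-(N-s)}$-Lipschitz. Let $g_s$ be the stationary solution of $dg_s=-g_s\,ds+\sqrt2\,dB_s$, and let $X\sim\mu$ be independent of $B$. Put $Y_s^\circ=AX+\ii g_s$ and $\zeta_s^\circ=h-AY_s^\circ$.

In the variable $z=Y-\ii g_t$, equation \eqref{eq:SDE} becomes the ordinary differential equation $\dot z=-z+AT(h-Az-\ii Ag_t)$, and $Y^\circ$ becomes the constant path $z=AX$. Differentiating the flow with respect to its initial time gives
\begin{equation}\label{eq:duhamel}
G(Y_N^\circ)-G_0(Y_0^\circ)=\sum_{j=1}^n\int_0^N DG_s(Y_s^\circ)\big[(X_j-T(\zeta^\circ_{s,j}))\,a_j\big]\,ds,
\end{equation}
where $D$ is the real differential.

Fix $s$, and fix $j$ with $a_j\ne0$. The function $G_s$ is independent of $(X,g_s)$. Decompose $Y_s^\circ$ as in \eqref{eq:split}. Let $\mathcal G$ be the event that the solution started from $y_0$ at time $s$ satisfies $\|\im\zeta_t\|_\infty\le1/8$ on $[s,N]$. This event does not involve $X_j$ or $\langle g_s,e\rangle$. By Lemma~\ref{lem:strip}(b) it has probability at least $1-N^{-200}$.

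Suppose that $\mathcal G$ holds and $|w|<1/(8\sigma)$. By \eqref{eq:contract}, the solution started from $y_0+we$ satisfies $\|\im\zeta_t\|_\infty<1/4$ on $[s,N]$. In this region the drift is holomorphic, so $G_s$ is holomorphic near $y_0+we$. The integrand in \eqref{eq:duhamel} then equals $f(w)(X_j-T(\zeta_{s,j}^\circ))$, where $f(w)=DG_s(y_0+we)[a_j]$ is holomorphic and $|f|\le3\sigma^2\le1$. In all cases the integrand is bounded by $|X_j-T(\zeta_{s,j}^\circ)|$. By Lemma~\ref{lem:contour} and \eqref{eq:tail}, its expectation is at most $CN^{-200}$ in absolute value. Hence
\[
|\E G(Y_N^\circ)-\E G_0(Y_0^\circ)|\le CN^{-198}.
\]
Lemma~\ref{lem:contour} with $f=1$ and $j=l$, together with \eqref{eq:tail}, gives $|\E G(Y_N^\circ)-m_l(h)|\le2N^{-200}$. Finally, the stationary solution $Y$ satisfies $\widetilde m_l(h)=\E G_0(Y_0)$, so
\[
|\E G_0(Y_0^\circ)-\widetilde m_l(h)|\le e^{-N}\E|Y_0^\circ-Y_0|\le CNe^{-N}.\qedhere
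\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:cor}}

\noindent\textbf{Step 1 - The response of $\widetilde m$:} Fix a unit vector $w\in\R^n$ and let $\eps=N^{-30}$. Run the stationary solutions for the fields $h$ and $h+\eps w$ with the same noise, and use $\Delta$ to denote their differences. By Lemma~\ref{lem:T}, $\frac d{dt}|\Delta Y|\le-|\Delta Y|+3\|A\|_{\op}\eps$. Hence $|\Delta Y|\le3\|A\|_{\op}\eps$ and $|\Delta\zeta|\le4N\eps$ almost surely. Since $A\Delta Y=\eps w-\Delta\zeta$,
\[
\tfrac12\tfrac d{dt}|\Delta Y|^2=-|\Delta Y|^2+\re\langle\eps w-\overline{\Delta\zeta},\Delta T\rangle .
\]
By stationarity the left side has mean zero. Therefore $\E\re\langle\overline{\Delta\zeta},\Delta T\rangle\le\eps\langle w,\Delta\widetilde m\rangle$, which we rewrite as
\begin{equation}\label{eq:response}
\eps\langle w,\Delta\widetilde m\rangle\le\sum_j\E\Big[2\eps w_j\re\Delta T_j-\re\big(\overline{\Delta\zeta_j}\,\Delta T_j\big)\Big].
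\end{equation}

Write $\zeta_j=\alpha_j+\ii b_j$ for the solution with field $h$. Suppose that $|b_j|\le1/8$. Then $\Delta\zeta_j=\Delta T_j\cosh^2(\zeta_j)(1+O(N\eps))$. Since $\re\cosh^2\zeta_j\ge\cos(2b_j)\cosh^2\alpha_j$ and $|\cosh\zeta_j|\le\cosh\alpha_j$, we get
\[
\re\big(\overline{\Delta\zeta_j}\,\Delta T_j\big)\ge|\Delta T_j|^2\cosh^2(\alpha_j)\,(1-2b_j^2-CN\eps).
\]
Completing the square bounds the $j$th bracket in \eqref{eq:response} by $\eps^2w_j^2\sech^2(\alpha_j)(1+Cb_j^2+CN\eps)$. The event $|b_j|>1/8$ has probability at most $2N^{-1000}$. On it, Lemma~\ref{lem:T} bounds the bracket by $24N\eps^2$. Thus
\begin{equation}\label{eq:resp2}
\eps^{-1}\langle w,\Delta\widetilde m\rangle\le\sum_jw_j^2\,\E\big[(1+Cb_j^2)\sech^2\alpha_j\big]+CN^{-29}.
\end{equation}

\noindent\textbf{Step 2 - Comparison with the variances:} The function $\log\sech^2$ is $2$-Lipschitz. By Lemma~\ref{lem:strip}(a) and Cauchy--Schwarz,
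\[
\E[b_j^2\sech^2\alpha_j]\le C\sigma^2\sech^2(\E\alpha_j)\le C\sigma^2\,\E\sech^2\alpha_j .
\]
For $|b|\le\pi/8$ we have
\[
1\mp\re\tanh(\alpha+\ii b)=\frac{e^{\mp2\alpha}+\cos2b}{\cosh2\alpha+\cos2b}\ge(1\mp\tanh\alpha)\cos2b .
\]
Multiplying these two inequalities and using Jensen's inequality gives
\[
1-\widetilde m_j^2\ge\E\big[1-(\re T(\zeta_j))^2\big]\ge\E\big[(1-4b_j^2)\sech^2\alpha_j\big]\ge(1-C\sigma^2)\,\E\sech^2\alpha_j .
\]
Third cumulants of $\langle w,x\rangle$ are at most $Cn^{3/2}$, so $\langle w,\Cov(\mu)w\rangle\le\eps^{-1}\langle w,\Delta m\rangle+Cn^{3/2}\eps$. Let $V_j=1-m_j(h)^2$. Combining the above with \eqref{eq:resp2} and Proposition~\ref{prop:mean}, we obtain for every $h$
\begin{equation}\label{eq:cov}
\Cov(\mu)\preceq(1+C\sigma^2)\diag(V_j)+N^{-20}I .
\end{equation}

\noindent\textbf{Step 3 - Nearly frozen spins:} For $j\ne l$, the marginal of $(x_j,x_l)$ is proportional to $e^{\vartheta x_jx_l+px_j+qx_l}$. Changing $h_j$ and $h_l$ shifts $p$ and $q$ and leaves $\vartheta$ unchanged. Choose these fields so that $p=q=0$. Then \eqref{eq:cov} gives $|\tanh\vartheta|\le C\sigma^2$, so $|\vartheta|\le1$. Consequently, for every $h$, each probability of the pair is at most $C$ times the product of its marginals. It follows that $|\Cov(x_j,x_l)|\le CV_jV_l$.

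If $V_j<N^{-10}$, the off-diagonal entries in row $j$ of $\Cor(\mu)$ are therefore at most $CN^{-5}$. By \eqref{eq:cov}, the block of $\Cor(\mu)$ on the remaining indices has norm at most $1+C\sigma^2+N^{-10}$. Altogether $\|\Cor(\mu)\|_{\op}\le1+C\sigma^2+CN^{-4}\le1+C\delta$. \qed

\section{Entropy estimates for a single outlier}\label{sec:one}
In this section we prove Proposition~\ref{prop:one}. Write $2K=aa^{\mathsf T}$ with $|a_i|\le\sigma$, where $\sigma$ is small.

\subsection{Comparison with a product measure}
We center the model by the global tilt of \cite{MS}. Let $\lambda$ be the unique solution of $\lambda=\sum_ia_i\tanh(h_i-\lambda a_i)$. Put $\bar h=h-\lambda a$ and $\bar\mu=\mu_{0,\bar h}$, and define
\[
\bar m_i=\tanh\bar h_i,\quad \xi_i=x_i-\bar m_i,\quad v_i=1-\bar m_i^2,\quad S=\langle a,\xi\rangle,\quad s=\sum_iv_ia_i^2,\quad \|r\|_v^2=\sum_iv_ir_i^2 .
\]
Then $\mu\propto\bar\mu\cdot\gamma(S)$, where $\gamma(y)=e^{-y^2/2}$. Given $x_{-i}$, the spin $x_i$ has mean $\tanh\phi_i$, where
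\[
\phi_i=\bar h_i-a_i(S-a_ix_i).
\]
Let $m=m(\mu)$, and define $h_i^*$ by $m_i=\tanh h_i^*$. We also put
\[
b(\phi,t)=\log\frac{\cosh(\phi+t)}{\cosh\phi}-t\tanh\phi=\int_0^t(t-y)\sech^2(\phi+y)\,dy,\qquad b_i(t)=b(\bar h_i,t)=\log\E_{\bar\mu}e^{t\xi_i}.
\]
Since $\log\sech^2$ is $2$-Lipschitz, $b(\phi',t)\le e^{2|\phi'-\phi|}b(\phi,t)$. For the same reason $b_i(t)\ge cv_i\min(t^2,|t|)$, and $b_i(t)\le C_\Lambda v_it^2$ for $|t|\le\Lambda$.

\begin{lemma}\label{lem:dom}
We have $\E_\mu e^{S^2/4}\le C$ and $|h_i^*-\bar h_i|\le C|a_i|$. If $\|r\|_\infty\le\Lambda$, then
\[
\E_\mu\big[(\cosh\langle r,\xi\rangle-1)\,e^{S^2/4}\big]\le\exp(C_\Lambda\|r\|_v^2)-1 .
\]
\end{lemma}

\begin{proof}
Split the sites greedily into two halves, each contributing at least $(s-\sigma^2)/2$ to $s$. Let $S'$ be the part of $S$ coming from either half. We claim that
\[
\E_{\bar\mu}e^{-S^2/2}\ge\frac c{\sqrt{1+s}},\qquad \sup_y\E_{\bar\mu}e^{-(y+S')^2/4}\le\frac C{\sqrt{1+s}} .
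\]
For $s\le1$ the first bound follows from Jensen's inequality and the second is trivial. For $s\ge1$, the Berry--Esseen theorem compares both expectations with their Gaussian counterparts up to an error $C\sigma/\sqrt s$, which proves the claim.

It follows that $\E_\mu[Fe^{S^2/4}]\le C\,\E_{\bar\mu}F$ whenever $F\ge0$ depends on only one half. Taking $F=1$ gives the first assertion. Now $\mu_i(\pm1)=\frac12\E_\mu(1\pm\tanh\phi_i)$, the functions $\log(1\pm\tanh)$ are $2$-Lipschitz, and $|\phi_i-\bar h_i|\le|a_i|(|S|+1)$. Hence $\mu_i(\pm1)/\bar\mu_i(\pm1)=1+O(|a_i|)$, which gives the second assertion.

For the third, split $\langle r,\xi\rangle=u_1+u_2$ according to the halves. We have $2\cosh(u_1+u_2)\le\cosh2u_1+\cosh2u_2$ and $\E_{\bar\mu}\cosh2u_l\le\exp(C_\Lambda\|r\|_v^2)$. We conclude using $C(e^y-1)\le e^{Cy}-1$ for $C\ge1$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:one}}
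Let $k_i=\KL(\nu_i\|\mu_i)$ and $\hat m=m(\nu)$. We assume $H\le M$. We may also assume $\cE\le M$, since otherwise there is nothing to prove. A radius $R$ will be chosen large in terms of $\eta$, and then $\sigma$ small in terms of $\eta$ and $R$. From now on, constants in $O(\cdot)$ may depend on $\eta$ and $R$, while $c$ and $C$ remain absolute.

If each $U_i$ is a function of $x_{-i}$, then Donsker--Varadhan applied to the conditional laws gives
\begin{equation}\label{eq:var}
\cE\ge\E_\nu\sum_iD_i(U_i),\qquad D_i(U):=Ux_i-\log\frac{\cosh(\phi_i+U)}{\cosh\phi_i}=U(x_i-\tanh\phi_i)-b(\phi_i,U).
\end{equation}
Each $D_i$ is concave in $U$.

\medskip\noindent\textbf{Step 1 - A product test function:} For a constant $t$, let $U_i^{[t]}=\bar h_i+t-\phi_i$. Using $x_i\xi_i=|\xi_i|$, we compute
\begin{equation}\label{eq:simple}
D_i(U_i^{[t]})=\big(t\xi_i-b_i(t)\big)+a_i\xi_iS-a_i^2|\xi_i|+b_i(\phi_i-\bar h_i).
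\end{equation}
The last term is nonnegative, and it is at least $cv_ia_i^2(|S|-2)$. Define $t_i$ by $\tanh(\bar h_i+t_i)=\hat m_i$. By Lemma~\ref{lem:dom},
\begin{equation}\label{eq:ki}
\E_\nu[t_i\xi_i-b_i(t_i)]=\KL(\nu_i\|\bar\mu_i)\ge k_i-C|a_i||\hat m_i-m_i| .
\end{equation}
Also $\E_\nu|\xi_i|=1-\bar m_i\hat m_i\le Cv_i+|\hat m_i-m_i|$. Donsker--Varadhan gives $t|\hat m_i-m_i|\le k_i+Cv_it^2$ for $0\le t\le1$, and we apply this with $t=C|a_i|/\eta$. Taking $U_i=U_i^{[t_i]}$ in \eqref{eq:var} and summing \eqref{eq:simple}, we get
\[
\cE\ge(1-\eta)M+c(1+s)\,\E_\nu|S|-C(1+s)/\eta .
\]
This proves the proposition when $M\ge C(1+s)/\eta^2$. Recalling that $\cE\le M$, we may therefore assume
\begin{equation}\label{eq:near}
M\le C(1+s)/\eta^2,\qquad \E_\nu|S|\le C/\eta .
\end{equation}

\noindent\textbf{Step 2 - Splitting the sites:} Let $L$ be the set of sites $i$ such that $\nu_i(\omega)\ge e^{1+1/\eta}\mu_i(\omega)$ for some $\omega\in\{-1,1\}$. For such $i$ and $\omega$ we have $k_i\ge\nu_i(\omega)/\eta$. Each of $\E_\nu|\xi_i|$, $v_i$ and $|\hat m_i-m_i|$ is at most $C\nu_i(\omega)$. Setting $N_L=\sum_{i\in L}|\xi_i|$, we obtain
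\begin{equation}\label{eq:L}
\E_\nu N_L+\sum_{i\in L}\big(v_i+|\hat m_i-m_i|\big)\le C\eta M .
\end{equation}
Let $I=[n]\setminus L$, $S_L=\sum_{i\in L}a_i\xi_i$ and $s'=\sum_{j\in I}v_ja_j^2$. By \eqref{eq:near} and \eqref{eq:L}, $1+s'\ge(1+s)/2$ when $\sigma$ is small.

For $j\in I$ define $\theta_j$ by $\tanh(h_j^*+\theta_j)=(1-\eta)\hat m_j+\eta m_j$, and put $\theta_i=0$ for $i\in L$. The density of $(1-\eta)\nu_j+\eta\mu_j$ with respect to $\mu_j$ lies in $[\eta,e^{1+1/\eta}]$, and its relative entropy is at most $k_j$. Hence $\|\theta\|_\infty\le C_\eta$ and $\|\theta\|_v^2\le C_\eta M$. Concavity of the logarithm gives $\theta_j(\hat m_j-m_j)-b(h_j^*,\theta_j)\ge(1-\eta)k_j$. With $u=\langle\theta,\xi\rangle$ and $\cB=\sum_{j\in I}b_j(\theta_j)$, it follows that
\begin{equation}\label{eq:target}
\E_\nu u-\E_\mu u-\cB\ge(1-\eta)\sum_{j\in I}k_j-O(\sigma M).
\end{equation}

\noindent\textbf{Step 3 - A test function built from pairs of sites:} Define averaging operators on smooth functions of one variable by
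\[
\sA_jf(y)=\frac12\int_{-1}^1f\big(y-a_j(t-\bar m_j)\big)dt,\qquad \sB_jf(y)=\sum_{\omega=\pm1}\frac{1-\omega\bar m_j}2f\big(y-a_j(\omega-\bar m_j)\big).
\]
They commute with each other and with differentiation. Every function of $x_j$ is affine in $\xi_j$, and computing the two coefficients gives
\begin{equation}\label{eq:affine}
\xi_jf(y-a_j\xi_j)=-a_jv_j(\sA_jf)'(y)+\xi_j\sB_jf(y).
\end{equation}
Let $\chi:\R\to[0,1]$ now denote a smooth cutoff that equals $1$ on $[-R,R]$, vanishes outside $[-R-1,R+1]$, and has $|\chi'|\le2$. Put $\psi=\chi\gamma$. For $j\in I$ set
\[
\psi_j=\frac1{1+s'}\Big(\theta_j\psi+\sum_{l\in I}a_lv_l\,(\theta_ja_l-a_j\theta_l)\,\sA_l\psi\Big).
\]
When we form $\sum_ja_jv_j\sA_j\psi_j$, the double sum is antisymmetric in $(j,l)$ and cancels. Thus
\begin{equation}\label{eq:cancel}
\sum_{j\in I}a_jv_j\sA_j\psi_j=\Psi:=\frac1{1+s'}\sum_{j\in I}a_jv_j\theta_j\sA_j\psi .
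\end{equation}
Define
\[
\kappa=\frac{\sum_{j\in I}a_jv_j\theta_j}{1+s'},\qquad \bar\kappa=\frac{\|\theta\|_v}{\sqrt{1+s'}},\qquad d_j=|\theta_j|+\bar\kappa|a_j| .
\]
By Cauchy--Schwarz and \eqref{eq:near}, $|\kappa|\le\sum_j|a_jv_j\theta_j|/(1+s')\le\bar\kappa\le C_\eta\min(1,\sqrt M)$. Also $d_j=O(1)$ and $\sum_{j\in I}v_jd_j^2=O(M)$. The averaging operators shift the argument by at most $2\sigma$. Hence, in the $C^1$ norm,
\begin{equation}\label{eq:approx}
\psi_j=(\theta_j-\kappa a_j)\psi+O(\sigma d_j),\qquad \sB_j\psi_j=(\theta_j-\kappa a_j)\psi+O(\sigma d_j),\qquad \Psi=\kappa\psi+O(\sigma\bar\kappa),
\end{equation}
and all these functions are supported in $[-R-2,R+2]$.

Let $S_j=S-a_j\xi_j$, which depends only on $x_{-j}$. Put $\gamma_j^\pm=\gamma\big(S_j+a_j(\pm1-\bar m_j)\big)$ and
\[
U_j^\star=\psi_j(S_j)\,\frac{\bar\mu_j(1)\gamma_j^++\bar\mu_j(-1)\gamma_j^-}{\gamma_j^+\gamma_j^-}.
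\]
We have $x_j-\tanh\phi_j=2x_j\,\mu(-x_j|x_{-j})$ and $\xi_j=2x_j\,\bar\mu_j(-x_j)$. Therefore $U_j^\star(x_j-\tanh\phi_j)=\xi_j\psi_j(S_j)/\gamma(S)$. By \eqref{eq:affine} and \eqref{eq:cancel}, the remainder
\[
\cR:=u-\sum_{j\in I}U_j^\star(x_j-\tanh\phi_j)\qquad\text{equals}\qquad u+\frac{\Psi'(S)-\sum_{j\in I}\xi_j\sB_j\psi_j(S)}{\gamma(S)} .
\]
Its definition shows that $\E_\mu\cR=\E_\mu u$. Now insert \eqref{eq:approx} and use $\psi'(y)/\gamma(y)=\chi'(y)-y\chi(y)$. The two terms $\pm\kappa S\chi(S)$ cancel, leaving
\begin{equation}\label{eq:R}
\cR=(1-\chi(S))\,u+\kappa\chi'(S)+O(\sigma\bar\kappa)+\langle r(S),\xi\rangle .
\end{equation}
Here $r_j=O(\sigma d_j)$ in $C^1$ for $j\in I$, and $r_i=-\kappa a_i\chi$ for $i\in L$. In particular $r$ is supported in $[-R-2,R+2]$. By \eqref{eq:L}, $\|r'(y)\|_\infty=O(\sigma)$ and $\|r'(y)\|_v^2=O(\sigma^2M)$.

Next we bound the terms $b(\phi_j,U_j^\star)$. They vanish unless $|S|\le R+2$. In that case $\phi_j=\bar h_j+O(\sigma)$ and $U_j^\star=\chi(S)(\theta_j-\kappa a_j)+O(\sigma d_j)$. For $t=O(1)$ we have $b_j'(t)=v_jt+O(v_jt^2)$. Also $b_j(\chi t)\le b_j(t)$ by convexity. Hence
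\[
b(\phi_j,U_j^\star)\le b_j(\theta_j-\kappa a_j)+O(\sigma v_jd_j^2)= b_j(\theta_j)-\kappa a_jv_j\theta_j+\tfrac12\kappa^2a_j^2v_j+O(\sigma v_jd_j^2).
\]
The two middle terms sum over $I$ to $-\kappa^2(1+s')+\kappa^2s'/2\le0$. We conclude that, pointwise,
\begin{equation}\label{eq:star}
\sum_{j\in I}D_j(U_j^\star)\ge u-\cR-\cB-O(\sigma M).
\end{equation}

\noindent\textbf{Step 4 - Bounding the remainder:} We claim that if $R$ is large and $\sigma$ is small, then every function $\tau$ with values in $[0,1]$ and $\E_\nu\tau\le CM$ satisfies
\begin{equation}\label{eq:rem}
\E_\nu\cR-\E_\mu\cR+\E_\nu\big[\tau|\cR|\big]\le C\eta M .
\end{equation}
Let $t=4/\eta$. By Lemma~\ref{lem:dom} there is $\Lambda$, depending only on $\eta$, such that $\E_\mu[(\cosh tu-1)e^{S^2/4}]\le e^{\Lambda M}-1$. Split the first term of \eqref{eq:R} as $Z_0+Z_1$, where
\[
Z_1=(1-\chi(S))\sgn(u)\,(|u|-\Lambda M)_+,\qquad |Z_0|\le\Lambda M\,\one\{|S|>R\}.
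\]
By \eqref{eq:near}, Lemma~\ref{lem:dom} and Markov's inequality, $\E_\nu|Z_0|+\E_\mu|Z_0|\le\eta M$ for large $R$. Call the other three terms of \eqref{eq:R} $Z_2,Z_3,Z_4$. We check that $\E_\mu\cosh(tZ_l)\le e^M$ for $l=1,\dots,4$.
\begin{itemize}
\item For $y\ge z\ge0$ we have $\cosh(y-z)-1\le e^{-z}(\cosh y-1)$. Hence, for large $R$,
\[
\E_\mu\cosh(tZ_1)-1\le e^{-t\Lambda M}e^{-R^2/4}(e^{\Lambda M}-1)\le e^{-R^2/4}\Lambda M\le M .
\]
\item Since $|Z_2|\le C_\eta\min(1,\sqrt M)\one\{|S|\ge R\}$, we have $\E_\mu\cosh(tZ_2)-1\le C_\eta Me^{-R^2/4}\le M$ for large $R$.
\item Pointwise, $\cosh(tZ_3)\le\exp(O(\sigma^2M))$.
\item We have $|Z_4|\le\int_{-R-2}^{R+2}|\langle r'(y),\xi\rangle|\,dy$. Jensen's inequality and Lemma~\ref{lem:dom} then give $\E_\mu\cosh(tZ_4)\le\exp(O(\sigma^2M))$.
\end{itemize}
By convexity, $Z=Z_1+\dots+Z_4$ satisfies $\E_\mu\cosh(Z/\eta)\le e^M$. Symmetrizing with an independent copy gives $\E_\mu e^{(Z-\E_\mu Z)/(2\eta)}\le e^M$. Since $H\le M$, Donsker--Varadhan yields $\E_\nu Z-\E_\mu Z\le4\eta M$ and $\E_\nu\log\cosh(Z/\eta)\le2M$. Finally, $\tau|Z|/\eta\le\tau+\log\cosh(Z/\eta)$. This proves \eqref{eq:rem}.

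\medskip\noindent\textbf{Step 5 - Combining the test functions:} Let $\tau=\min\{1,N_L/(1+s)\}$, which depends only on the spins in $L$. By \eqref{eq:L}, $\E_\nu\tau\le CM$. In \eqref{eq:var} we take
\[
U_i=U_i^{[t_i]}\quad(i\in L),\qquad U_j=\tau\,U_j^{[\theta_j-a_j^2\bar m_j]}+(1-\tau)\,U_j^\star\quad(j\in I).
\]
We have $|\xi_j|+\bar m_j\xi_j=v_j$ and $b_j(\theta_j-a_j^2\bar m_j)\le b_j(\theta_j)+O\big(\sigma v_j(\theta_j^2+a_j^2)\big)$. So for small $\sigma$, \eqref{eq:simple} gives
\begin{align*}
\sum_{j\in I}D_j\big(U_j^{[\theta_j-a_j^2\bar m_j]}\big)&\ge u-\cB+(S-S_L)S+cs'|S|-Cs-O(\sigma M),\\
\sum_{i\in L}D_i(U_i)&\ge\sum_{i\in L}\big(t_i\xi_i-b_i(t_i)\big)+S_LS-N_L .
\end{align*}
Combining these bounds with \eqref{eq:star} and the concavity of $D_j$, we get
\[
\sum_{i}D_i(U_i)\ge\sum_{i\in L}\big(t_i\xi_i-b_i(t_i)\big)+u-(1-\tau)\cR-\cB-O(\sigma M)+\Xi,
\]
where
\[
\Xi=(1-\tau)S_LS+\tau\big(S^2+cs'|S|-Cs\big)-N_L .
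\]
The definition of $\tau$ gives $(1-\tau)|S_L|\le\sigma\tau(1+s)$ and $\tau(1+s)\le N_L$. Moreover $S^2+cs'|S|\ge c'(1+s)|S|-1$ for an absolute constant $c'>0$. Hence $\Xi\ge-CN_L$ once $\sigma\le c'$.

Since $\E_\mu\cR=\E_\mu u$,
\[
\E_\nu[u-(1-\tau)\cR]=(\E_\nu u-\E_\mu u)-(\E_\nu\cR-\E_\mu\cR)+\E_\nu[\tau\cR].
\]
Taking expectations under $\nu$ and using \eqref{eq:ki}, \eqref{eq:L}, \eqref{eq:target} and \eqref{eq:rem}, we obtain $\cE\ge(1-C\eta)M-O(\sigma M)$. Choosing $\sigma$ small completes the proof. \qed

\section{Slow mixing above the threshold}\label{sec:slow}

\begin{proof}[Proof of Theorem~\ref{thm:slow}]
Let $q=e^{-\pi^2/(4\delta)}$. Let $\ell$ be the smallest odd integer above $C_1/(\delta q)$, where $C_1$ is a large absolute constant, and let $k=\lfloor n/\ell\rfloor$. If $k=0$, the claimed bound is at most $1$ for small $c$, and we take $K=0$. Otherwise choose $k$ disjoint blocks of $\ell$ spins. Let $S_1,\dots,S_k$ be the block sums and $\Sigma$ their total. Define $K$ by
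\[
\langle x,Kx\rangle=\delta\sum_{\alpha=1}^k\Big(S_\alpha-\frac\Sigma k\Big)^2=\delta\sum_{\alpha=1}^kS_\alpha^2-\frac{\delta\,\Sigma^2}k .
\]
Then $K\succeq0$, $\delta(K)\le\delta$, and $K$ has rank $k-1$.

For uniformly random spins, put $\vartheta(t)=\E e^{-\delta(S_1-t)^2}$. The average minimizes a sum of squared distances, so $\E e^{-\langle x,Kx\rangle}\ge\vartheta(1)^k$. On the event $|\Sigma|\le1$ we have $\langle x,Kx\rangle\ge\delta\sum_\alpha S_\alpha^2-1$. Therefore
\begin{equation}\label{eq:bottle}
p:=\mu_{-K,0}(|\Sigma|\le1)\le e\,\big(\vartheta(0)/\vartheta(1)\big)^k .
\end{equation}

We claim that $\vartheta(1)\ge(1+q)\vartheta(0)$. Let $p_j=\mathbb P(S_1=j)$. For $|j|=2m+1\le\ell$,
\[
1\ge\frac{p_j}{p_1}=\prod_{i=1}^m\frac{\ell+1-2i}{\ell+1+2i}\ge1-\frac{j^2}\ell .
\]
The bound $p_j/p_1\ge1-j^2/\ell$ is trivial for $|j|>\ell$. By Poisson summation,
\[
\sum_{j\text{ even}}e^{-\delta j^2}=\sqrt{\frac\pi{4\delta}}\sum_{z\in\mathbb Z}q^{z^2}\ge\sqrt{\frac\pi{4\delta}}\,(1+2q),\qquad
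\sum_{j\text{ odd}}e^{-\delta j^2}=\sqrt{\frac\pi{4\delta}}\sum_{z\in\mathbb Z}(-1)^zq^{z^2}\le\sqrt{\frac\pi{4\delta}} .
\]
Also $\sum_{j\text{ odd}}j^2e^{-\delta(j-1)^2}\le C\delta^{-3/2}$. Hence $\vartheta(1)/\vartheta(0)\ge1+2q-C/(\delta\ell)$, which proves the claim if $C_1$ is large.

By symmetry, the set $\{\Sigma>0\}$ has measure between $(1-p)/2$ and $1/2$. Every transition out of it ends in $\{|\Sigma|\le1\}$, so the stationary flow out of it is at most $p$. The bottleneck bound \cite[Section 7.2]{LP} gives $\tmix\ge(1-p)/(8p)$. By \eqref{eq:bottle} we have $p\le e^{1-kq/2}$, and $kq\ge cn\delta q^2-1$. Together with $\tmix\ge1$, this proves the theorem.
\end{proof}

\section{Remaining proofs}\label{sec:rest}

\begin{lemma}\label{lem:mix}
If $n\ge2$ and $|Q_{ij}|\le n$ for all $i\ne j$, then $\tmix\le C\big(n+\rLS(\mu_{Q,h})^{-1}\big)\log n$ for every $h$.
\end{lemma}

\begin{proof}
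With probability at least $7/8$, every site is updated during the first $Cn\log n$ steps. Condition on a sequence of sites for which this happens. At the last update of site $i$, given the past, the probability of each value is at most $e^{Cn^2}$ times its probability under $\mu_{0,h}$. The resulting law is therefore at most $e^{Cn^3}\mu_{0,h}\le e^{C'n^3}\mu_{Q,h}$, so its relative entropy is $O(n^3)$. Each further step contracts relative entropy by a factor $1-\rLS$. Pinsker's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:graph}]
Let $K=\beta\frac{d-\lambda_2}n\one\one^{\mathsf T}$ and $J=\beta(\lambda_2I-A_G)+K$. Then $\mu_{-\beta A_G,h}=\mu_{J-K,h}$, $J\succeq0$, $\|J\|_{\op}=\beta(\lambda_2-\lambda_n)$ and $\delta(K)\le2\delta_1$. By Theorem~\ref{thm:one}, $\rAT(\mu_{-K,h})\ge1/2$ for all $h$ if $\delta_1$ is small.

For $t\in[0,1]$ put $y=2(1-t)\delta(K)$. Then
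\[
\tanh\big(2(tJ-K)\big)=-\tanh(y)\,(\one\one^{\mathsf T}-I)-\big(\tanh(2t\beta+y)-\tanh y\big)A_G .
\]
The largest eigenvalue of this matrix is at most $y+|\lambda_n|\tanh(2\beta)\le1-\eps/2$, provided $\delta_1\le\eps/8$. Applying \eqref{eq:GSZ} to linear functions gives $L_t\le2/\eps$, and Lemma~\ref{lem:J} completes the proof.
\end{proof}

\end{document}
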